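\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{step}{Step}[section]
\newtheorem{ca}{Case}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\oB}{\overline{\mathbb{B}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[The Bohr radii of convex Reinhardt domains]{The Bohr radii of convex Reinhardt domains for holomorphic and pluriharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

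\begin{abstract}
We determine the order of the Bohr radius of every bounded convex complete Reinhardt domain in $\CC^n$ whose distance from the $\ell_1^n$ ball is at least a fixed positive power of $\log n$. For the remaining domains, our two bounds differ by a factor $O(\sqrt{\log\log n})$. First, we show that the radius is governed by the norm of the embedding $H^2\to H^\infty$ on the homogeneous polynomials of a single degree. Next, we compute this norm for all domains that are invariant under permutations of the coordinates. This gives one explicit formula, which contains the known orders for the polydisc and for the Minkowski and Lorentz balls, and which also applies to Orlicz and Marcinkiewicz balls. Furthermore, we prove a product formula for mixed norms. Finally, all these estimates are shown to hold for the pluriharmonic Bohr radii of Chen and Hamada.
\end{abstract}

\maketitle

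\section{Introduction}

Let $X=(\CC^n,\|\cdot\|)$, where $\|\cdot\|$ is a \emph{lattice norm}: $\|z\|\le\|w\|$ whenever $|z_j|\le|w_j|$ for all $j$. We write $\BB_X$ and $\oB_X$ for the open and the closed unit ball. The balls $\BB_X$ are exactly the bounded convex complete Reinhardt domains. We call $X$ \emph{symmetric} if its norm is invariant under permutations of the coordinates.

The \emph{Bohr radius} $\cR(\BB_X)$ is the largest $\rho$ such that
\[
\sum_\alpha|a_\alpha z^\alpha|\le1,\quad z\in\rho\BB_X,
\]
for all holomorphic functions $f(z)=\sum_\alpha a_\alpha z^\alpha$ with $|f|\le1$ on $\BB_X$. Rescaling the coordinates does not change it, so we always assume that the unit vectors satisfy $\|e_j\|=1$. Then
\[
\|z\|_\infty\le\|z\|\le\|z\|_1\le D\|z\|,\qquad\text{where}\quad D=D(X):=\sup_{z\in\BB_X}\|z\|_1 .
\]
Thus $D\in[1,n]$ measures the distance of $\BB_X$ from the ball of $\ell_1^n$. The letter $C$ stands for absolute constants, and $A\asymp B$ means $A/C\le B\le CA$. Subscripts indicate the parameters on which the constants may depend.

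In one variable, $\cR(\mathbb D)=1/3$ (see \cite{Bohr}). The study of the case $n\geq2$ was begun by Boas and Khavinson \cite{BK}, Aizenberg \cite{Ai} and Boas \cite{Boas}. For the Minkowski spaces $\ell_p^n$, the upper estimate below is from \cite{BK,Boas}. The lower estimate is due to Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS} for $p=\infty$, and to Defant and Frerick \cite{DF} in general. Put $\theta_p=1-1/\min\{p,2\}$.

\begin{Thm}\label{T-lp}
For $p\in[1,\infty]$ and $n\ge2$,
\[
\cR(\BB_{\ell_p^n})\asymp\Big(\frac{\log n}{n}\Big)^{\theta_p}.
\]
\end{Thm}

For $p=\infty$, Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} showed that the quotient of the two sides tends to $1$.

Defant, Garc\'ia and Maestre \cite{DGM} took up the problem for general $X$ and connected it with local Banach space theory. Their work, together with \cite{Ai,BK}, gives the following bounds.

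\begin{Thm}\label{T-general}
For $n\geq2$ and every $X$,
\[
\frac1C\max\Big\{\frac1{\sqrt n},\frac1D\Big\}\le\cR(\BB_X)\le C\,\frac{\sqrt{\log n}}{D}\,\sup_{z\in\BB_X}\|z\|_2 .
\]
\end{Thm}

The two sides may differ by a power of $n$. Further estimates were obtained by Bayart \cite{Ba12} and, for Orlicz spaces, by Defant and Masty{\l}o \cite{DM}. Defant, Galicer, Mansilla, Masty{\l}o and Muro \cite{DGMMM} studied the radius by means of projection constants. They found its order for a large class of lattices that behave like the polydisc, and for most Lorentz spaces $\ell_{r,s}^n$. Very recently, Defant, Galicer and Masty{\l}o reduced the general problem to squarefree polynomials \cite{DGM1} and completed the Lorentz scale.

\begin{Thm}[\cite{DGM2}]\label{T-lorentz}
For $r\in(1,\infty)$, $s\in[1,\infty]$ and $n\ge3$,
\[
\cR(\BB_{\ell_{r,s}^n})\asymp_{r,s}
\begin{cases}
\big((\log n)/n\big)^{\theta_r},& r\ne2\text{ or }s\le2,\\
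(\log n)^{1-1/s}/\sqrt n,& r=2<s.
\end{cases}
\]
\end{Thm}

Chen and Hamada \cite{CH} introduced two Bohr radii $\cR_P$ and $\cR_P^*$ for pluriharmonic functions (see Section \ref{sec2} for the definitions). They extended Theorem \ref{T-lp} to $\cR_P$, and they estimated $\cR_P^*$ as follows.

\begin{Thm}[{\cite[Theorem 2.11]{CH}}]\label{T-CH}
For $p\in[1,\infty]$ and $n\ge2$,
\[
\frac1C\Big(\frac1n\Big)^{\theta_p}\le\cR_P^*(\BB_{\ell_p^n})\le C\Big(\frac{\log n}{n}\Big)^{\theta_p}.
\]
\end{Thm}

The proofs of Theorems \ref{T-lp} and \ref{T-lorentz} depend on the special form of the norms involved. This leads to the following question.

\begin{ques}\label{q}
Which geometric quantity gives the order of the Bohr radius of a general convex Reinhardt domain?
\end{ques}

Our first aim is to answer Question \ref{q} whenever $D\ge(\log n)^\varepsilon$, with no further assumption on the norm (see Theorem \ref{thm-1}). Our second aim is to make the answer explicit. Let $z^*$ denote the decreasing rearrangement of $(|z_j|)$. For every symmetric $X$ with $D\ge(\log n)^\varepsilon$, we prove that
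\begin{equation}\label{eq-main}
\cR(\BB_X)\asymp_\varepsilon\frac1D\,\sup_{z\in\BB_X}\bigg\{\sum_{j\le M}z_j^*+\sqrt M\Big(\sum_{j>M}(z_j^*)^2\Big)^{1/2}\bigg\},
\end{equation}
where $M=\lceil\log(eD)\rceil$ (see Theorem \ref{thm-2}). The different exponents in Theorems \ref{T-lp} and \ref{T-lorentz} all come from this one expression. We then evaluate the radius for Orlicz, Marcinkiewicz and mixed norms (see Corollary \ref{cor-2} and Theorem \ref{thm-4}). The same results hold for $\cR_P$ and $\cR_P^*$ (see Proposition \ref{prop-1}).

Section \ref{sec2} contains the statements. General domains are treated in Section \ref{sec3}, and the explicit formulas are proved in Section \ref{sec4}.

\section{Preliminaries and main results}\label{sec2}

\subsection{The Bohr radii of general domains}

We write $zw=(z_1w_1,\dots,z_nw_n)$, and $dw$ denotes the normalized Haar measure of the torus $\TT^n$. For a polynomial $P(z)=\sum_\alpha c_\alpha z^\alpha$, let $\|P\|_\infty=\sup_{\BB_X}|P|$ and
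\[
\|P\|_{H^2}=\sup_{z\in\BB_X}\Big(\int_{\TT^n}|P(zw)|^2\,dw\Big)^{1/2}
=\sup_{z\in\BB_X}\Big(\sum_\alpha|c_\alpha z^\alpha|^2\Big)^{1/2}.
\]
For $m\ge1$, let $\Lambda_m=\Lambda_m(X)$ and $\chi_m=\chi_m(X)$ be the least constants such that
\[
\|P\|_\infty\le\Lambda_m\|P\|_{H^2}
\qquad\text{and}\qquad
\sup_{z\in\BB_X}\sum_\alpha|c_\alpha z^\alpha|\le\chi_m\|P\|_\infty
\]
for all $m$-homogeneous $P$. Thus $\chi_m$ is the unconditional basis constant of the monomials of degree $m$. In contrast with $\chi_m$, the constant $\Lambda_m$ involves no cancellation, because it suffices to test it on polynomials with nonnegative coefficients. We set
\[
\lambda_m=\Lambda_m^{1/m},\qquad M=\lceil\log(eD)\rceil,\qquad N=\lceil\log(eD\log3n)\rceil .
\]
Note that $M\le n$ and $M\le N\le M+1+\log\log3n$.

\begin{thm}\label{thm-1}
For every $n\geq1$ and every lattice norm on $\CC^n$,
\begin{equation}\label{eq-1}
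\frac1{171\,\lambda_M}\le\cR(\BB_X)\le\frac{C}{\lambda_N}
\qquad\text{and}\qquad
\frac1{\lambda_N}\le\frac{C}{\lambda_M}\sqrt{\frac NM}.
\end{equation}
In particular, if $\varepsilon>0$ and $D\ge(\log n)^\varepsilon$, then
\[
\cR(\BB_X)\asymp_\varepsilon\frac1{\lambda_M}.
\]
\end{thm}

Linear forms alone determine the radius up to the square root of a logarithm. Indeed,
\[
\lambda_1=\sup_{a\ne0}\frac{\sup_{z\in\BB_X}\|az\|_1}{\sup_{z\in\BB_X}\|az\|_2},
\]
and the following result improves both sides of Theorem \ref{T-general}.

\begin{cor}\label{cor-1}
For every $X$,
\[
\frac1{3e\lambda_1}\le\cR(\BB_X)\le C\,\frac{\sqrt{\log(e\lambda_1\log3n)}}{\lambda_1}.
\]
\end{cor}

A pluriharmonic function on $\BB_X$ has the form $f(z)=\sum_\alpha a_\alpha z^\alpha+\sum_\alpha\overline{b_\alpha z^\alpha}$ with $b_0=0$. Following \cite{CH}, let $\cR_P^*(\BB_X)$ be the largest $\rho$ such that $|f|\le1$ implies
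\[
\sum_{|\alpha|\ge1}(|a_\alpha|+|b_\alpha|)|z^\alpha|\le1,\quad z\in\rho\BB_X .
\]
Let $\cR_P(\BB_X)$ be the largest $\rho$ such that $\operatorname{Re}f\le1$ and $f(0)\ge0$ imply $\sum_\alpha|(a_\alpha+b_\alpha)z^\alpha|\le1$ on $\rho\BB_X$. The next statement is well known for $\cR$ (see \cite{DGM}).

\begin{prop}\label{prop-1}
Let $\chi=\sup_{m\ge1}\chi_m^{1/m}$. Then $\cR(\BB_X)$, $\cR_P(\BB_X)$ and $\cR_P^*(\BB_X)$ all lie between $1/(3\chi)$ and $1/\chi$.
\end{prop}

Hence every estimate of $\cR$ in this paper also holds for the two pluriharmonic radii. Combined with Theorem \ref{T-lp}, the proposition also shows that the upper bound in Theorem \ref{T-CH} is the true order.

\subsection{The explicit formulas and their applications}

For $m\ge1$, put
\[
S_m(z)=\sum_{j\le m}z_j^*+\sqrt m\Big(\sum_{j>m}(z_j^*)^2\Big)^{1/2},
\qquad
\sigma_m=\sigma_m(X)=\sup_{z\in\BB_X}S_m(z),
\]
where $z_j^*=0$ for $j>n$. The expression $S_m$ is Holmstedt's form of the $K$-functional of the pair $(\ell_1,\ell_2)$, which is known to govern the distribution of Rademacher sums \cite{MS}. The next theorem says that, on every symmetric domain, the polynomial $(z_1+\dots+z_n)^m$ is extremal for $\Lambda_m$ up to a factor $C^m$.

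\begin{thm}\label{thm-2}
Let $X$ be symmetric. Then, for all $m\ge1$,
\begin{equation}\label{eq-2}
\frac D{\sigma_m}\le\lambda_m\le103\,\frac D{\sigma_m}.
\end{equation}
Consequently,
\begin{equation}\label{eq-3}
\frac{\sigma_M}{CD}\le\cR(\BB_X)\le C\,\frac{\sigma_N}{D},
\end{equation}
and \eqref{eq-main} holds if $D\ge(\log n)^\varepsilon$.
\end{thm}

The same quantity controls each degree separately. Let $g_1,\dots,g_n$ be independent complex Gaussian variables whose real and imaginary parts are independent and standard. Set
\[
\gamma(X)=\frac1D\,\EE\sup_{z\in\BB_X}\Big|\sum_{j=1}^ng_jz_j\Big| .
\]
Then
\begin{equation}\label{eq-gamma}
\gamma(X)\le\EE\max_j|g_j|\le C\sqrt{\log3n}.
\end{equation}
For the Lorentz spaces of Theorem \ref{T-lorentz}, $\gamma(X)$ is bounded in $n$ and the following result was proved in \cite{DGM2}.

\begin{thm}\label{thm-3}
Let $X$ be symmetric. Then, for all $m\ge2$,
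\[
\frac1{m^{3/2}\gamma(X)}\Big(\frac D{\sigma_m}\Big)^{m-1}\le\chi_m\le C^m\Big(\frac D{\sigma_m}\Big)^{m-1}.
\]
\end{thm}

We now evaluate $\sigma_m$ for two large families. No regularity of the Orlicz function or of the weight is required.

\begin{cor}\label{cor-2}
Suppose that $D\ge(\log n)^\varepsilon$.
\begin{enumerate}
\item[(i)] Let $\BB_X=\{z:\sum_j\Phi(|z_j|)<1\}$, where $\Phi$ is convex and strictly increasing on $[0,\infty)$, $\Phi(0)=0$ and $\Phi(1)=1$. Then $D=n\Phi^{-1}(1/n)$ and
\[
\cR(\BB_X)\asymp_\varepsilon\max_{M\le k\le n}\frac{\sqrt{Mk}\;\Phi^{-1}(1/k)}{n\,\Phi^{-1}(1/n)}.
\]
\item[(ii)] Let $\BB_X=\{z:\sum_{j\le k}z_j^*<\sum_{j\le k}v_j\text{ for }1\le k\le n\}$, where $1=v_1\ge\dots\ge v_n\ge0$. Then $D=\|v\|_1$ and
\[
\cR(\BB_X)\asymp_\varepsilon\frac{S_M(v)}{\|v\|_1}.
\]
\end{enumerate}
\end{cor}

\begin{exam}
Let $\Phi(t)$ be comparable to $t^p(\log(e/t))^a$ on $(0,1]$. Then $\Phi^{-1}(1/k)$ is comparable to $k^{-1/p}(\log ek)^{-a/p}$. Hence, for large $n$,
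\[
\cR(\BB_X)\asymp_\Phi
\begin{cases}
\displaystyle\Big(\frac{\log\log\log n}{\log n}\Big)^{|a|},&p=1,\ a<0,\\[3mm]
\displaystyle\Big(\frac{\log n}n\Big)^{1-\frac1p}\Big(\frac{\log n}{\log\log n}\Big)^{\frac ap},&1<p<2,\text{ or }p=2\text{ and }a>0,\\[3mm]
\displaystyle\sqrt{\frac{\log n}n},&p>2,\text{ or }p=2\text{ and }a\le0.
\end{cases}
\]
\end{exam}

\begin{rem}
Theorem \ref{T-lorentz} can be read off from \eqref{eq-main}. Here the constants depend on $r$ and $s$. On the ball of $\ell_{r,s}^n$ we have $z_j^*=O(j^{-1/r})$, and the vectors $k^{-1/r}(e_1+\dots+e_k)$ have norm of order one. Therefore $D$ has order $n^{1-1/r}$, while $\sigma_M$ has order $M^{1-1/r}$ if $r<2$, and order $\sqrt M\,n^{1/2-1/r}$ if $r>2$. If $r=2$, then H\"older's inequality gives
\[
\sigma_M=O\big(\sqrt M(\log n)^{\max\{0,1/2-1/s\}}\big).
\]
This order is attained by a constant vector when $s\le2$, and by $z_j=j^{-1/2}(\log n)^{-1/s}$ when $s>2$.
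\end{rem}

Theorem \ref{thm-1} can also be evaluated for domains that are not symmetric. If $E$ and $F$ are the spaces $\CC^k$ and $\CC^d$ with lattice norms, then $E(F)$ denotes $(\CC^d)^k$ with the norm $\|(\|z^{(1)}\|_F,\dots,\|z^{(k)}\|_F)\|_E$. Clearly $D(E(F))=D(E)D(F)$.

\begin{thm}\label{thm-4}
Let $E$ be symmetric of dimension $k$, and let $F$ be arbitrary. Then, for all $m\ge1$,
\[
\lambda_m(E(F))\asymp\lambda_m(E)\,\lambda_{\lceil m/k\rceil}(F).
\]
\end{thm}

\begin{exam}
By \eqref{eq-2}, $\lambda_m(\ell_p^k)\asymp(1+k/m)^{\theta_p}$. Hence, for $p,q\in(1,\infty]$ and $n=kd\ge2$,
\[
\cR(\BB_{\ell_p^k(\ell_q^d)})\asymp_{p,q}\Big(1+\frac k{\log n}\Big)^{-\theta_p}\Big(1+\frac n{k+\log n}\Big)^{-\theta_q}.
\]
In the same way, $\cR(\BB_X)\asymp k^{-1/2}\asymp1/\lambda_1$ for $X=\ell_1^k(\ell_2^k)$. So the order of the lower bound in Corollary \ref{cor-1} is attained. The order of the upper bound is attained by the polydisc.
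\end{exam}

\begin{rem}
Our results concern orders of magnitude, not exact values or leading constants. If $D$ is smaller than every power of $\log n$, then Theorems \ref{thm-1} and \ref{thm-2} determine the radius only up to the factor $\sqrt{N/M}=O(\sqrt{\log\log n})$. Since $\lambda_1\le D$, Corollary \ref{cor-1} shows that this can happen only when $\cR(\BB_X)\ge(\log n)^{-o(1)}$.
\end{rem}

\section{The Bohr radii of general domains}\label{sec3}

We use two known results. The first is Bayart's consequence of Weissler's hypercontractive inequality, and the second is the Sudakov--Fernique inequality.

\begin{lem}[\cite{Ba02,We}]\label{lem-hyp}
If $P$ is an $m$-homogeneous polynomial and $1\le p\le q<\infty$, then
\[
\|P\|_{L^q(\TT^n)}\le(q/p)^{m/2}\|P\|_{L^p(\TT^n)}.
\]
\end{lem}

\begin{lem}[{\cite[Theorem 2.2.3]{AT}}]\label{lem-SF}
Let $U$ and $V$ be centered real Gaussian processes with continuous paths on a compact metric space. If $\EE(U_s-U_t)^2\le\EE(V_s-V_t)^2$ for all $s$ and $t$, then $\EE\sup_tU_t\le\EE\sup_tV_t$.
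\end{lem}

We also record three elementary facts. Let $H$ be an $m$-homogeneous polynomial on $\CC^n$ with values in a Hilbert space. Cauchy's estimate for $\zeta\mapsto H(z+\zeta h)$ on the circle $|\zeta|=1/m$ gives
\begin{equation}\label{eq-cauchy}
\Big\|\sum_{j=1}^nh_j\,\partial_jH(z)\Big\|\le em\sup_{\BB_X}\|H\|,\qquad z,h\in\oB_X .
\end{equation}
Next, for each $x\in\oB_X$ there is $z\in\oB_X$ such that
\begin{equation}\label{eq-hilbert}
\|H(x)\|^2\le\Lambda_m^2\int_{\TT^n}\|H(zw)\|^2\,dw .
\end{equation}
To see this, apply the definition of $\Lambda_m$ to $\langle H,u\rangle$, where $u$ is a unit vector with $\langle H(x),u\rangle=\|H(x)\|$. Finally,
\begin{equation}\label{eq-elem}
(y/l)^l\le e^y,\qquad y,l>0 .
\end{equation}

The next lemma shows that $\lambda_m$ is essentially decreasing, while $\sqrt m\,\lambda_m$ is essentially increasing. This is why a single degree suffices in Theorem \ref{thm-1}.

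\begin{lem}\label{lem-growth}
For every $X$ and all positive integers involved, the following hold.
\begin{enumerate}
\item[(i)] $\lambda_m\le\sqrt j\,\lambda_{jm}$.
\item[(ii)] If $m=m_1+\dots+m_j$, then $\Lambda_m\le e^m\Lambda_{m_1}\cdots\Lambda_{m_j}$.
\item[(iii)] If $l\le s\le m$, then $\lambda_m\le e^4\lambda_s$ and $\lambda_l\le e^3\sqrt{2s/l}\,\lambda_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For an $m$-homogeneous $P$, we have $\|P^j\|_\infty=\|P\|_\infty^j$. Lemma \ref{lem-hyp} with $p=2$ and $q=2j$ gives $\|P^j\|_{H^2}\le j^{jm/2}\|P\|_{H^2}^j$. Hence $\Lambda_m^j\le j^{jm/2}\Lambda_{jm}$.

(ii) Let $P(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$ and $x\in\oB_X$. Denote by $Q(z^{(1)},\dots,z^{(j)})$ the part of $P(z^{(1)}+\dots+z^{(j)})$ that is $m_i$-homogeneous in $z^{(i)}$ for each $i$. Then
\[
Q(x,\dots,x)=\frac{m!}{m_1!\cdots m_j!}\,P(x).
\]
Apply \eqref{eq-hilbert} to the $j$ arguments of $Q$ in turn, the Hilbert space at the $i$th step being $L^2((\TT^n)^{i-1})$. We obtain $z^{(1)},\dots,z^{(j)}\in\oB_X$ with
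\[
|Q(x,\dots,x)|^2\le\prod_i\Lambda_{m_i}^2\cdot\EE\big|Q(z^{(1)}w^{(1)},\dots,z^{(j)}w^{(j)})\big|^2,
\]
where the $w^{(i)}$ are independent and uniformly distributed on $\TT^n$.

Put $t_i=m_i/m$ and $Z=\sum_it_iz^{(i)}w^{(i)}$. By convexity, $Z\in\oB_X$. The law of $Z$ is invariant under multiplication by $\TT^n$. The parts of $P(Z)$ of different degrees in $w^{(1)},\dots,w^{(j)}$ are orthogonal. Therefore
\[
\prod_it_i^{2m_i}\cdot\EE\big|Q(z^{(1)}w^{(1)},\dots,z^{(j)}w^{(j)})\big|^2
\le\EE|P(Z)|^2=\EE\sum_\alpha|c_\alpha Z^\alpha|^2\le\|P\|_{H^2}^2 .
\]
Now (ii) follows from
\[
\frac{m!}{m_1!\cdots m_j!}\prod_it_i^{m_i}\ge\frac{m!}{m^m}\ge e^{-m}.
\]

(iii) Let $b=\max\{\lambda_k:s\le k<2s\}$. For $l\le s$ and $j=\lceil s/l\rceil$, we have $s\le jl<2s$. So (i) gives
\begin{equation}\label{eq-b}
\lambda_l\le\sqrt{2s/l}\;b .
\end{equation}
Every $m\ge s$ is a sum of integers from $[s,2s)$, so (ii) gives $\lambda_m\le eb$.

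It remains to show that $b\le e^3\lambda_s$. Write $b=\lambda_{s+r}$ with $0\le r<s$. We may assume that $r\ge1$. By (ii), \eqref{eq-b} and \eqref{eq-elem},
\[
b^{s+r}\le e^{2s}\Lambda_s\Lambda_r\le e^{2s}\lambda_s^s\,(2s/r)^{r/2}\,b^r\le e^{3s}\lambda_s^s\,b^r .
\]
Dividing by $b^r$ completes the proof.
\end{proof}

We next compare $\chi_m$ with $\Lambda_m$. The second inequality in part (i) below rests on the argument of \cite{DF,DFOOS} by which one degree is saved; a closely related majorant is used in \cite[Section 13 and Appendix B]{DGM2}. Part (ii) is an inequality of Kahane--Salem--Zygmund type (cf.\ \cite{Ba12,Boas}). Its proof extends the Gaussian comparison in \cite[Lemma 3.1]{DGM2} to arbitrary coefficients.

\begin{lem}\label{lem-chi}
Let $X$ be arbitrary.
\begin{enumerate}
\item[(i)] We have $\chi_m\le\Lambda_m$ for $m\geq1$, and $\chi_m\le e\,2^{(m-1)/2}\Lambda_{m-1}$ for $m\ge2$.
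\item[(ii)] For every $m$-homogeneous polynomial $P$,
\[
\|P\|_\infty\le\chi_m\sqrt m\,D\gamma(X)\max_j\|\partial_jP\|_{H^2}.
\]
In particular, $\Lambda_m\le e\,m^{3/2}D\gamma(X)\,\chi_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$ and $P^+(z)=\sum_{|\alpha|=m}|c_\alpha|z^\alpha$.

(i) The first inequality holds because $\|P^+\|_{H^2}=\|P\|_{H^2}\le\|P\|_\infty$.

For the second, fix $x\in\oB_X$ with nonnegative coordinates and put $Q=\sum_jx_j\,\partial_jP^+$. This polynomial is $(m-1)$-homogeneous, and $Q(x)=mP^+(x)$. By the triangle inequality in $L^2(\TT^n)$ and Lemma \ref{lem-hyp},
\begin{align*}
\|Q\|_{H^2}&\le\sup_{z\in\BB_X}\sum_jx_j\Big(\int_{\TT^n}|\partial_jP(zw)|^2\,dw\Big)^{1/2}\\
&\le2^{(m-1)/2}\sup_{z\in\BB_X}\int_{\TT^n}\sum_jx_j|\partial_jP(zw)|\,dw .
\end{align*}
The last integrand is at most $em\|P\|_\infty$, by \eqref{eq-cauchy} with a suitable $h$ satisfying $|h_j|=x_j$. Thus
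\[
mP^+(x)\le\Lambda_{m-1}\|Q\|_{H^2}\le em\,2^{(m-1)/2}\Lambda_{m-1}\|P\|_\infty .
\]

(ii) Consider the $\ell_2$-valued polynomial $H(z)=(c_\alpha z^\alpha)_{|\alpha|=m}$, and put $L=\sqrt m\max_j\|\partial_jP\|_{H^2}$. Each monomial contains at most $m$ variables. Hence, by the Cauchy--Schwarz inequality,
\[
\Big\|\sum_jh_j\,\partial_jH(z)\Big\|_2^2\le m\sum_j|h_j|^2\|\partial_jH(z)\|_2^2\le L^2\|h\|_2^2
\]
for $z\in\oB_X$ and $h\in\CC^n$. As $\oB_X$ is convex, it follows that $\|H(z)-H(z')\|_2\le L\|z-z'\|_2$ on $\oB_X$.

Let $(g_\alpha)$ be independent copies of $g_1$, and let $P_g(z)=\sum_\alpha g_\alpha c_\alpha z^\alpha$. The processes
\[
U_z=\operatorname{Re}P_g(z),\qquad V_z=L\operatorname{Re}\sum_jg_jz_j,\qquad z\in\oB_X,
\]
have increments of variance $\|H(z)-H(z')\|_2^2$ and $L^2\|z-z'\|_2^2$, respectively. By homogeneity, $\sup_zU_z=\|P_g\|_\infty$. So Lemma \ref{lem-SF} gives $\EE\|P_g\|_\infty\le LD\gamma(X)$. Since $\EE|g_\alpha|\ge1$, we obtain, for $x\in\oB_X$,
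\[
|P(x)|\le\EE\sum_\alpha|g_\alpha c_\alpha x^\alpha|\le\chi_m\,\EE\|P_g\|_\infty\le\chi_mLD\gamma(X).
\]

Finally, \eqref{eq-cauchy} applied to $H$ with $h=e_j$ gives $\|\partial_jP\|_{H^2}\le em\|P\|_{H^2}$. This proves the last assertion.
\end{proof}

\subsection*{The proof of Proposition \ref{prop-1}}
Testing the three definitions on holomorphic $m$-homogeneous polynomials of norm one shows that each radius is at most $\chi_m^{-1/m}$. This gives the upper bound.

Now let $f=h+\overline g$ be pluriharmonic, where $h$ and $g$ are holomorphic and $g(0)=0$. Denote their $m$-homogeneous parts by $h_m$ and $g_m$, and let $\|z\|\le1/(3\chi)$.

If $|f|\le1$, then $\|h_m\|_\infty\le1$ and $\|g_m\|_\infty\le1$ for $m\ge1$, because $h_m(\xi)$ and $\overline{g_m(\xi)}$ are Fourier coefficients of $t\mapsto f(e^{it}\xi)$. Hence
\[
\sum_{|\alpha|\ge1}(|a_\alpha|+|b_\alpha|)|z^\alpha|\le2\sum_{m\ge1}\frac{\chi_m}{(3\chi)^m}\le1 .
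\]

Suppose instead that $\operatorname{Re}f\le1$ and $f(0)\ge0$. Then $-(h_m+g_m)(\xi)/2$ is the $m$th Fourier coefficient of the nonnegative function $t\mapsto1-\operatorname{Re}f(e^{it}\xi)$. So $\|h_m+g_m\|_\infty\le2(1-f(0))$, as in \cite[Theorem 2.7]{CH}, and
\[
\sum_\alpha|(a_\alpha+b_\alpha)z^\alpha|\le f(0)+2(1-f(0))\sum_{m\ge1}3^{-m}=1 .
\]
After multiplication by a unimodular constant, this also covers every holomorphic $f$ with $|f|\le1$. \qed

\subsection*{The proof of Theorem \ref{thm-1}}
The last inequality in \eqref{eq-1} is Lemma \ref{lem-growth}(iii) with $l=M$ and $s=N$. If $D\ge(\log n)^\varepsilon$, then $N/M\le C(1+1/\varepsilon)$. By Proposition \ref{prop-1}, it therefore suffices to prove that $\lambda_N/C\le\chi\le57\lambda_M$.

\begin{step}
We prove that $\chi\le57\lambda_M$.
\end{step}

For $m\ge M$, Lemmas \ref{lem-chi}(i) and \ref{lem-growth}(iii) give $\chi_m^{1/m}\le\lambda_m\le e^4\lambda_M$. Moreover, $\chi_1=1\le\lambda_M$.

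For the remaining degrees we need a lower bound for $\lambda_M$. On $\BB_X$ we have $\|z\|_2^2\le\|z\|_\infty\|z\|_1\le D$. So the linear form $z_1+\dots+z_n$ shows that
\begin{equation}\label{eq-l1}
\lambda_1\ge\sqrt D .
\end{equation}
Since $D\ge e^{M-2}$ and $M\le e^{M/2}$, Lemma \ref{lem-growth}(i) yields
\begin{equation}\label{eq-lM}
\lambda_M\ge\sqrt{D/M}\ge e^{M/4-1}.
\end{equation}

Let $2\le m<M$ and $l=m-1$. By \eqref{eq-elem} with $y=M/2$, and by \eqref{eq-lM},
\[
(2M/l)^{l/2}\le2^le^{M/4}\le2^le\lambda_M .
\]
Lemmas \ref{lem-chi}(i) and \ref{lem-growth}(iii) now give
\[
\chi_m\le e\,2^{l/2}(e^3\lambda_M)^l(2M/l)^{l/2}\le e^2\big(2^{3/2}e^3\big)^l\lambda_M^{l+1}\le(57\lambda_M)^m .
\]

\begin{step}
We prove that $\lambda_N\le C\chi$.
\end{step}

We have $D\log3n\le e^N$. Hence Lemma \ref{lem-chi}(ii) and \eqref{eq-gamma} give $\Lambda_N\le CN^{3/2}e^N\chi_N$. Taking $N$th roots finishes the proof. \qed

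\subsection*{The proof of Corollary \ref{cor-1}}
Lemmas \ref{lem-chi}(i) and \ref{lem-growth}(ii) give $\chi_m^{1/m}\le\lambda_m\le e\lambda_1$. So the lower bound follows from Proposition \ref{prop-1}.

Theorem \ref{thm-1} and Lemma \ref{lem-growth}(i) give $\cR(\BB_X)\le C\sqrt N/\lambda_1$. By \eqref{eq-l1}, $N\le3\log(e\lambda_1\log3n)$, and the upper bound follows. \qed

\section{The explicit formulas and their applications}\label{sec4}

For $m\le n$ and $z\in\CC^n$, let $\widetilde z$ be the vector obtained from $z^*$ by replacing each of its first $m$ coordinates by their mean. It is nonnegative and nonincreasing, and
\[
m\|\widetilde z\|_2^2=\Big(\sum_{j\le m}z_j^*\Big)^2+m\sum_{j>m}(z_j^*)^2 .
\]
Therefore
\begin{equation}\label{eq-tilde}
\sqrt m\,\|\widetilde z\|_2\le S_m(z)\le\sqrt{2m}\,\|\widetilde z\|_2 .
\end{equation}
The vector $\widetilde z$ is an average of permutations of $z^*$. So $\|\widetilde z\|\le\|z\|$ for every symmetric norm.

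\subsection*{The proof of Theorem \ref{thm-2}}
By Theorem \ref{thm-1}, only \eqref{eq-2} has to be proved.

Let $\Sigma(z)=z_1+\dots+z_n$. In the sum $\sum_jz_jw_j$, we bound the $m$ largest terms by their moduli and apply Lemma \ref{lem-hyp} to the rest. This gives
\[
\Big(\int_{\TT^n}|\Sigma(zw)|^{2m}\,dw\Big)^{1/(2m)}\le S_m(z).
\]
Hence
\begin{equation}\label{eq-power}
\|\Sigma^l\|_{H^2}\le\sigma_m^l,\qquad1\le l\le m .
\end{equation}
As $\|\Sigma^m\|_\infty=D^m$, the left inequality in \eqref{eq-2} follows.

We turn to the right inequality. If $m>n$, then $\sigma_m=D$, and the Cauchy--Schwarz inequality gives $\Lambda_m^2\le\binom{n+m-1}m\le4^m$. So let $m\le n$, and put $\rho=D/\sigma_m$. Since $z_j^*\le D/j$ on $\oB_X$, we have
\begin{equation}\label{eq-tail}
\sum_{j>k}(z_j^*)^2\le\frac{D^2}k,\qquad z\in\oB_X,\ k\ge1 .
\end{equation}
In particular $\sigma_m\le2D$, that is, $\rho\ge1/2$. Let $k=\lceil4m\rho^2\rceil$, so that $m\le k\le8m\rho^2$.

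Fix $x\in\oB_X$ with nonnegative coordinates. We shall distribute the coordinates of an almost extremal vector for $\sigma_m$ at random, with frequencies proportional to the coordinates of $x$. This is in the spirit of Maurey's empirical method; random radial measures adapted to $\ell_{2,s}^n$ appear in \cite{DGM2}.

\begin{step}
We choose the vector to be distributed.
\end{step}

Take $y\in\oB_X$ with $S_m(y)=\sigma_m$. Let $u=\widetilde y\in\oB_X$, and put $u_l=0$ for $n<l\le\infty$. Then
\[
u_1=\dots=u_m\ge u_{m+1}\ge\dots\ge0 .
\]
By \eqref{eq-tilde}, $\|u\|_2^2\ge\sigma_m^2/(2m)\ge2D^2/k$. Together with \eqref{eq-tail}, this gives
\begin{equation}\label{eq-mean}
\frac1k\sum_{l=1}^ku_l^2\ge\Big(\frac Dk\Big)^2 .
\end{equation}

\begin{step}
We define a random vector $W$ and estimate its moments.
\end{step}

Let $q_j=\min\{1,kx_j/D\}$, so that $\sum_jq_j\le k$. Let $J_1,\dots,J_n$ be independent random variables with
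\[
\PP(J_j=l)=\frac{q_j}k\quad(1\le l\le k),\qquad\PP(J_j=\infty)=1-q_j .
\]
Put $Z_j=u_{J_j}$ and $W=x+Z$. We claim that
\begin{equation}\label{eq-moment}
x_j^{2a}\le q_j^a\,\EE W_j^{2a},\qquad a=1,2,\dots .
\end{equation}
If $q_j=1$, this holds because $W_j\ge x_j$. If $q_j<1$, then $x_j=q_jD/k$. Jensen's inequality and \eqref{eq-mean} give $\EE W_j^{2a}\ge q_j(D/k)^{2a}$. Hence $x_j^{2a}\le q_j^{2a-1}\,\EE W_j^{2a}$, and \eqref{eq-moment} follows.

\begin{step}
We restrict $W$ to an event on which its norm is bounded.
\end{step}

Let $\mathcal E$ be the event that
\[
\#\{j:J_j\le tm\}\le5tm\quad\text{for all integers }t\ge1 .
\]
We check that $Z_s^*\le u_{\lceil s/10\rceil}$ for all $s$ on $\mathcal E$. If $s\le5m$, then the right side equals $u_1$, and the inequality is clear. If $5tm<s\le5(t+1)m$ with $t\ge1$, then $Z_s^*\le u_{tm+1}$, while $\lceil s/10\rceil\le tm$.

Split the coordinates of $Z^*$ according to the residue of $s$ modulo $10$. By the symmetry of the norm, each of the ten parts has norm at most $\|u\|\le1$. Thus
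\begin{equation}\label{eq-norm}
\|W\|\le11\quad\text{on }\mathcal E .
\end{equation}

Let $|\alpha|=m$, and let $A=\{j:\alpha_j>0\}$. Denote by $\mathcal E_A$ the event that
\[
Y_t:=\#\{j\notin A:J_j\le tm\}\le4tm\quad\text{for all integers }t\ge1 .
\]
Since $A$ has at most $m$ elements, $\mathcal E_A\subset\mathcal E$. Each $Y_t$ is a sum of independent indicators, and $\EE Y_t\le tm$. Hence $\EE e^{Y_t}\le e^{(e-1)tm}$, and
\[
1-\PP(\mathcal E_A)\le\sum_{t\ge1}e^{(e-5)tm}\le\sum_{t\ge1}e^{-2t}<\frac12 .
\]
The event $\mathcal E_A$ is independent of $(W_j)_{j\in A}$. By \eqref{eq-moment}, we conclude that
\begin{equation}\label{eq-key}
x^{2\alpha}\le q^\alpha\,\EE W^{2\alpha}\le2q^\alpha\,\EE\big(\mathbf 1_{\mathcal E}W^{2\alpha}\big).
\end{equation}

\begin{step}
We estimate $\Lambda_m$.
\end{step}

Let $P(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$. By \eqref{eq-key}, the Cauchy--Schwarz inequality and \eqref{eq-norm},
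\begin{align*}
\Big(\sum_{|\alpha|=m}|c_\alpha|x^\alpha\Big)^2
&\le2\sum_{|\alpha|=m}q^\alpha\cdot\EE\Big(\mathbf 1_{\mathcal E}\sum_{|\alpha|=m}|c_\alpha|^2W^{2\alpha}\Big)\\
&\le2\cdot11^{2m}\,\|P\|_{H^2}^2\sum_{|\alpha|=m}q^\alpha .
\end{align*}
Put $\tau=m/(2k)\le1/2$. Since $(1-v)^{-1}\le e^{2v}$ for $0\le v\le1/2$,
\[
\sum_{|\alpha|=m}q^\alpha\le\tau^{-m}\prod_{j=1}^n\frac1{1-\tau q_j}\le\tau^{-m}e^{2\tau k}=\Big(\frac{2ek}m\Big)^m\le(16e\rho^2)^m .
\]
As $x$ was arbitrary, $\lambda_m\le44\sqrt{2e}\,\rho\le103\rho$. This proves \eqref{eq-2}. \qed

\subsection*{The proof of Theorem \ref{thm-3}}
Apply Lemma \ref{lem-chi}(ii) to $P=\Sigma^m$. By \eqref{eq-power}, $\|\partial_jP\|_{H^2}\le m\sigma_m^{m-1}$. Hence
\[
D^m\le\chi_m\,m^{3/2}D\gamma(X)\,\sigma_m^{m-1},
\]
which is the lower bound.

By Lemma \ref{lem-growth}(iii) and \eqref{eq-2}, $\lambda_{m-1}\le2e^3\lambda_m\le CD/\sigma_m$. The upper bound now follows from Lemma \ref{lem-chi}(i). \qed

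\subsection*{The proof of Corollary \ref{cor-2}}
By \eqref{eq-main}, it suffices to compute $D$ and the order of $\sigma_m$ for $m\le n$.

(i) Let $t_k=\Phi^{-1}(1/k)$ and $A=\max_{m\le k\le n}kt_k^2$. By Jensen's inequality, every $z\in\oB_X$ satisfies $\sum_{j\le k}z_j^*\le kt_k$. The vector $t_k(e_1+\dots+e_k)$ belongs to $\oB_X$, and for $k\ge m$ the value of $S_m$ at this vector is at least $\sqrt{mk}\,t_k$. Hence $D=nt_n$ and $\sigma_m\ge\sqrt{mA}$.

Conversely, let $z\in\oB_X$. Then $\sum_{j\le m}z_j^*\le mt_m\le\sqrt{mA}$, and $z_j^*\le t_m$ for $j>m$. The coordinates with $z_j^*\le t_n$ contribute at most $nt_n^2\le A$ to $\sum_{j>m}(z_j^*)^2$. If $t_{k+1}<z_j^*\le t_k$ with $m\le k<n$, then
\[
(z_j^*)^2\le\frac Ak\le\frac{2A}{k+1}\le2A\,\Phi(z_j^*).
\]
Therefore $\sum_{j>m}(z_j^*)^2\le3A$, and $\sigma_m\le(1+\sqrt3)\sqrt{mA}$.

(ii) Since $v\in\oB_X$, we have $D=\|v\|_1$ and $\sigma_m\ge S_m(v)$. If $z\in\oB_X$, then the partial sums of $\widetilde z$ do not exceed those of $\widetilde v$. Both vectors are nonnegative and nonincreasing, so summation by parts gives
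\[
\sum_j\widetilde z_j^{\,2}\le\sum_j\widetilde z_j\widetilde v_j\le\sum_j\widetilde v_j^{\,2}.
\]
By \eqref{eq-tilde}, $\sigma_m\le\sqrt2\,S_m(v)$. \qed

\subsection*{The proof of Theorem \ref{thm-4}}
Let $X=E(F)$, $d=\dim F$ and $s=\lceil m/k\rceil$. We begin with the upper estimate.

Put $\omega_0=1$, and $\omega_b=2^{b/2}\Lambda_b(F)$ for $b\ge1$. Let $H=\sum_{b\ge0}H_b$ be the homogeneous expansion of a polynomial on $F$ with values in a Hilbert space. For each $x\in\oB_F$ there is $z\in\oB_F$ such that
\begin{equation}\label{eq-graded}
\sum_{b\ge0}\frac{\|H_b(x)\|^2}{\omega_b^2}\le\sum_{b\ge0}\int_{\TT^d}\|H_b(zw)\|^2\,dw .
\end{equation}
Indeed, the terms with $b=0$ agree. The rest of the left side is at most $\max_{b\ge1}\|H_b(x)\|^2/\Lambda_b(F)^2$, and we apply \eqref{eq-hilbert} in the degree where this maximum is attained.

Let $P$ be $m$-homogeneous on $X$. Write $P=\sum_{|\beta|=m}P_\beta$, where $P_\beta$ is $\beta_i$-homogeneous in the $i$th block for $1\le i\le k$. Every point of $\oB_X$ has the form $(t_1x^{(1)},\dots,t_kx^{(k)})$ with $t\in\oB_E$ and $x^{(i)}\in\oB_F$. The value of $P$ at this point is $\sum_\beta t^\beta P_\beta(x)$, where $x=(x^{(1)},\dots,x^{(k)})$. By the definition of $\Lambda_m(E)$, there is $v\in\oB_E$ with
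\[
\Big|\sum_\beta t^\beta P_\beta(x)\Big|^2\le\Lambda_m(E)^2\sum_\beta|v^\beta P_\beta(x)|^2 .
\]
Now apply \eqref{eq-graded} to the $k$ blocks in turn. At the $i$th step, the Hilbert space is the orthogonal sum over $\beta$ of copies of $L^2((\TT^d)^{i-1})$. We obtain $z=(z^{(1)},\dots,z^{(k)})$ with $z^{(i)}\in\oB_F$ and
\[
\sum_\beta\frac{|v^\beta P_\beta(x)|^2}{\omega_{\beta_1}^2\cdots\omega_{\beta_k}^2}\le\sum_\beta\int_{\TT^{kd}}|v^\beta P_\beta(zw)|^2\,dw\le\|P\|_{H^2}^2 .
\]
The last inequality holds because $(v_1z^{(1)},\dots,v_kz^{(k)})\in\oB_X$. Consequently,
\[
\Lambda_m(X)\le2^{m/2}\Lambda_m(E)\max_{|\beta|=m}\prod_{i:\beta_i\ge1}\Lambda_{\beta_i}(F).
\]
By Lemma \ref{lem-growth}(iii) and \eqref{eq-elem},
\[
\Lambda_b(F)\le
\begin{cases}
(e^4\lambda_s(F))^b,&b\ge s,\\
e^s(e^3\lambda_s(F))^b,&1\le b<s.
\end{cases}
\]
The second case occurs only if $m>k$, and then $ks\le2m$. So the product is at most $(e^6\lambda_s(F))^m$, which proves the upper estimate.

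For the lower estimate we distinguish two cases.

\begin{ca}
$m\le k$.
\end{ca}

Here $s=1$. Let $L$ be a linear form on $F$ with $\|L\|_{H^2}=1$ and $\|L\|_\infty=\lambda_1(F)$. Let $Q$ be the elementary symmetric polynomial of degree $m$ on $E$, and put
\[
P(z)=Q\big(L(z^{(1)}),\dots,L(z^{(k)})\big).
\]
The polynomial $m!\,Q$ consists of some of the terms of $(t_1+\dots+t_k)^m$. So \eqref{eq-power} gives
\[
\|P\|_{H^2}\le\|Q\|_{H^2}\le\frac{\sigma_m(E)^m}{m!}.
\]
By symmetry, $\oB_E$ contains the vector whose coordinates all equal $D(E)/k$. Hence
\[
\|P\|_\infty\ge\binom km\Big(\frac{D(E)\lambda_1(F)}k\Big)^m\ge\Big(\frac{D(E)\lambda_1(F)}m\Big)^m .
\]
By \eqref{eq-2}, it follows that
\[
\lambda_m(X)\ge\frac{D(E)\lambda_1(F)}{e\,\sigma_m(E)}\ge\frac{\lambda_m(E)\lambda_1(F)}{103e}.
\]

\begin{ca}
$m>k$.
\end{ca}

Let $Q$ be an $s$-homogeneous polynomial on $F$ with $\|Q\|_{H^2}=1$ and $\|Q\|_\infty=\Lambda_s(F)$. Put $P(z)=\prod_iQ(z^{(i)})$ and $a=\max_{t\in\oB_E}|t_1\cdots t_k|^s$. Then $\|P\|_{H^2}=a$ and $\|P\|_\infty=a\Lambda_s(F)^k$. Since $ks\ge m$, Lemma \ref{lem-growth}(iii) gives
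\[
\lambda_s(F)\le\lambda_{ks}(X)\le e^4\lambda_m(X).
\]
In this case $\sigma_m(E)=D(E)$, so $\lambda_m(E)\le103$ by \eqref{eq-2}. The lower estimate follows. \qed

\end{document}
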